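\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\bE}{\mathbb E}\newcommand{\bP}{\mathbb P}\newcommand{\KV}{K_{\mathbb V}}
\newcommand{\veps}{\varepsilon}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}\newcommand{\ob}{{\bar\omega}}

\title{Sharp convergence rates and sample complexity for approximations of Koopman operators from one trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the spectral mass near the eigenvalue one governs the estimation error of extended dynamic mode decomposition (EDMD) under ergodic sampling. Our first bound holds for all ergodic systems, stochastic or deterministic. It extends the superlinear rate $m^{-\alpha}$ of Philipp et al.\ from unitary Koopman operators and $\alpha<2$ to arbitrary Koopman operators and every $\alpha>0$, and it is sharp for every prescribed decay of the spectral mass. We then show that the trajectory length needed by the best of all estimators is, up to absolute constants, a logarithmic integral of this mass. A reweighted EDMD without tuning parameters attains this length for all decays, accuracies and confidence levels at once.
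\end{abstract}

\section{Introduction}
Extended dynamic mode decomposition (EDMD; \cite{WKR}) estimates the compression of the Koopman operator to a finite dictionary by least squares. It is consistent \cite{KM}, and in applications its data often come from a single trajectory. This raises two questions: how long must the trajectory be for EDMD, and could another estimator do with a shorter one?

Early finite-data bounds for ergodic sampling needed a discrete, non-dense spectrum \cite{Me} or exponential stability \cite{NP}. Philipp, Schaller, Boshoff, Peitz, N\"uske and Worthmann \cite{PS} relaxed both conditions. They bound the probability of an error larger than $\veps$ after $m$ steps by $O(\veps^{-2}m^{-1})$ if one is an isolated simple eigenvalue \cite[Theorem 4.2]{PS}. For unitary Koopman operators they obtain $O(\veps^{-2}m^{-\alpha})$, $0<\alpha<2$, if certain spectral measures give mass $O(\gamma^\alpha)$ to arcs of size $\gamma$ around one, and $O(\veps^{-2}m^{-2})$ if these measures vanish near one \cite[Theorem 4.5 and Appendix A.2]{PS}. The proof uses variances of ergodic averages, cf.\ \cite{Ka}. It cannot pass $m^{-2}$, because nontrivial variances are never $o(m^{-2})$ \cite{BW}.

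Later finite-data results concern independent samples \cite{FM} or mixing processes \cite{MM,KVR}. In another direction, tapered averages converge rapidly for smooth quasiperiodic systems \cite{DY,TL} and have been built into EDMD \cite{BBC}. Ruth and Bindel \cite{RB} learn the weights of such averages from the trajectory. For a known spectral density, the best linear estimator of a stationary mean is a classical subject, surveyed in \cite{Gi}. We know of no earlier sharp bound for EDMD under the hypothesis of \cite[Theorem 4.5]{PS}, and of no lower bound for general estimators of the Koopman matrix under it.

This paper makes three contributions.
\begin{enumerate}
\item[(1)] We prove an error bound for ordinary EDMD without any spectral assumption. It yields the rate $m^{-\alpha}$ on the whole range $\alpha>0$.
\item[(2)] We bound the sample complexity of a reweighted EDMD by a logarithmic integral. If the spectral mass vanishes near one, the error is exponentially small almost surely.
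\item[(3)] For every prescribed decay of the spectral mass, we show that (1) is sharp for EDMD and that (2) is sharp among all estimators.
\end{enumerate}

\noindent\textbf{Notation}: We write $[a:b]=\Z\cap[a,b]$, $e(t)=e^{2\pi it}$ and $\log^+=\max\{\log,0\}$. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|$. For $t\in\T=\R/\Z$, $|t|$ is the distance to $0$. Vectors in $\R^n$ are regarded as sequences supported in $[0:n-1]$, and $*$ is convolution. For $w\in\ell^1(\Z)$ we put
\[
F_w(t)=\sum_kw_ke(kt),\qquad (w\star Z)_j=\sum_kw_kZ_{j+k}.
\]
The uniform weights $u_\ell=(1/\ell,\dots,1/\ell)\in\R^\ell$ satisfy $|F_{u_\ell}(t)|\le\min\{1,1/(2\ell|t|)\}$.

\section{EDMD: Learning from a single trajectory}
Let $(x_k)_{k\in\Z}$ be a stationary ergodic Markov process in a Polish space, with invariant law $\mu$. Deterministic systems $x_{k+1}=T(x_k)$ are included, and $T$ need not be invertible. The data are $x_0,\dots,x_m$.

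\paragraph{The Koopman operator and EDMD.}
The Koopman operator on $L^2(\mu)$ is $(K\psi)(x)=\bE[\psi(x_1)\mid x_0=x]$. Let $\Psi=(\psi_1,\dots,\psi_N)^\top$ consist of real functions that are linearly independent in $L^4(\mu)$. This is the integrability assumed in \cite{PS}. With $C=(\langle\psi_i,\psi_j\rangle)$ and $C_+=(\langle\psi_i,K\psi_j\rangle)$, the compression of $K$ to their span $\mathbb V$ has the matrix $\KV=C^{-1}C_+$. Set
\[
\Phi_k=\begin{pmatrix}\Psi(x_k)\\ \Psi(x_{k+1})\end{pmatrix},\qquad Z_k=\Phi_k\Phi_k^\top,\qquad G=\bE Z_0=\begin{pmatrix}C&C_+\\C_+^\top&C\end{pmatrix}.
\]
For a matrix $H$ with upper $N\times N$ blocks $H_{11},H_{12}$, let $\mathcal K(H)=H_{11}^\dagger H_{12}$, where $\dagger$ is the pseudoinverse. The EDMD estimator is
\[
\wh K_m=\mathcal K(\wh G_m),\qquad \wh G_m=\frac1m\sum_{k=0}^{m-1}Z_k .
\]
We do not assume that the empirical mass matrix is invertible.

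\paragraph{Reweighted EDMD.}
Let $n=\lceil m/2\rceil$ and $\mathcal W_n=\{w\in\R^n:\sum_kw_k=1,\ \sum_kw_k^2\le2/n\}$. The mean and the variance of the moving averages with weights $w$ are
\[
M(w)=\frac1n\sum_{j=0}^{n-1}(w\star Z)_j,\qquad D(w)^2=\frac1n\sum_{j=0}^{n-1}\|(w\star Z)_j-M(w)\|_F^2 .
\]
Let $\wt w$ be the minimizer of least norm of the convex quadratic function $D^2$ on $\mathcal W_n$, and define
\[
\wt K_m=\mathcal K(\wt G_m),\qquad \wt G_m=M(\wt w).
\]
This is EDMD with the sample weights $\wt w*u_n$. The choice of $\wt w$ is a norm-constrained relative of the APES filter \cite{SLL} and of the extrapolation method in \cite{RB}.

\paragraph{The spectral profile.}
By Herglotz's theorem there is a finite measure $\nu$ on $\T$ with $\bE\langle Z_k-G,Z_0-G\rangle_F=\|G\|_F^2\int e(kt)\,d\nu(t)$ for all $k$. Hence
\begin{equation}\label{e:var}
\bE\|(w\star(Z-G))_j\|_F^2=\|G\|_F^2\int|F_w|^2\,d\nu\qquad\text{for real }w\in\ell^1(\Z).
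\end{equation}
We call
\[
\om(\gamma)=\nu(\{|t|\le\gamma\}),\qquad\gamma>0,
\]
the \emph{profile} of the system and the dictionary. By ergodicity, $\om(\gamma)\to0$ as $\gamma\to0$. If $K$ is unitary, then $\frac12\|G\|_F^2\,\nu$ is the sum of the spectral measures of the centered functions $\psi_i\psi_j$ and $\psi_i\cdot K\psi_j$, which are the measures used in \cite{PS}.

Finally, we associate with an accuracy $\veps>0$ the number
\begin{equation}\label{e:eta}
\eta=\frac{\veps}{\|C^{-1}\|\,\|G\|_F\big(\sqrt{1+\|\KV\|^2}+\veps\big)}\in(0,1).
\end{equation}
It is comparable to $\veps$ for $\veps\le1$. If moreover $N=1$, then $|\KV|\le1$ and $\eta\ge\veps/5$.

\section{Certified and optimal use of trajectory data}
Two functionals of a nondecreasing function $\om:(0,\infty)\to[0,\infty]$ summarize the results:
\[
P_\om(m,s)=\frac1{m^2s^2}\int_{1/m}^{1/(ms)}\frac{\om(\gamma)}{\gamma^3}\,d\gamma\quad(s<1),
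\qquad
J_\om(s,\delta)=\int_0^\infty\log^+\!\Big(\frac{\min\{\om(\gamma)/\delta,\,1\}}{s^2}\Big)\frac{d\gamma}{\gamma^2}.
\]

\noindent\textbf{Ordinary EDMD.} The worst-case probability of an error larger than $\veps$ is given by $P_\om(m,s)$ with $s$ of order $\veps$. Chebyshev's inequality leads to the same integral without its upper limit, and thus to the barrier $m^{-2}$. The upper limit appears because the matrices $Z_k$ are positive semidefinite.

\smallskip\noindent\textbf{Arbitrary estimators.} The trajectory length that is necessary and sufficient for accuracy $\veps$ with probability $1-\delta$ is of order $J_\om(s,\delta)$, again with $s$ of order $\veps$. Table~\ref{tab} lists the main special cases.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Profile&\cite{PS}, $K$ unitary&EDMD, any $K$&Reweighted EDMD, any $K$\\
\midrule
$O(\gamma^\alpha)$, $\alpha<2$&$\veps^{-2}m^{-\alpha}$&$\veps^{-2}m^{-\alpha}$&$\veps^{-2}m^{-\alpha}$\\
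$O(\gamma^2)$&exponents below $2$&$\veps^{-2}\log(1/\veps)\,m^{-2}$&$\veps^{-2}m^{-2}$\\
$O(\gamma^\alpha)$, $\alpha>2$&exponents below $2$&$\veps^{-\alpha}m^{-\alpha}$&$\veps^{-2}m^{-\alpha}$\\
$\om(\theta)=0$&$\veps^{-2}m^{-2}$&$0$ for $m\gtrsim1/(\theta\veps)$&$0$ for $m\gtrsim\log(1/\veps)/\theta$\\
\bottomrule
\end{tabular}
\caption{Order of the bounds on the probability of an error larger than $\veps$, for small $\veps$.}\label{tab}
\end{table}

\section{Convergence rates for ergodic sampling}\label{s:rates}
We state the two upper bounds first and the lower bounds afterwards. The proofs are in Appendix~\ref{a:main}.

\paragraph{Error bounds for arbitrary ergodic systems.}
Throughout, $\veps>0$ is arbitrary and $\eta$ is given by \eqref{e:eta}.

\begin{thm}[Ordinary EDMD]\label{t:plain}
For every $m\ge1$,
\[
\bP\big(\|\wh K_m-\KV\|_F>\veps\big)\le P_\om(m,\eta/10).
\]
\end{thm}

\begin{thm}[Reweighted EDMD]\label{t:opt}
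Let $\delta\in(0,1)$. With probability at least $1-\delta$,
\[
\|\wt K_m-\KV\|_F\le\veps\qquad\text{simultaneously for all }m\ge4+12\,J_\om(\eta/8,\delta).
\]
\end{thm}

The threshold in Theorem~\ref{t:opt} is always finite, since $\om(\gamma)\to0$. The estimator $\wt K_m$ does not depend on $\om$, $\veps$ or $\delta$.

\begin{cor}\label{c:power}
{\rm(a)} Suppose that $\om(\gamma)\le\kappa\gamma^\alpha$ for all $\gamma>0$, where $\alpha,\kappa>0$. With $s=\eta/10$,
\[
\bP\big(\|\wh K_m-\KV\|_F>\veps\big)\le\frac{\kappa}{m^\alpha}\cdot
\begin{cases}s^{-2}/(2-\alpha),&\alpha<2,\\ s^{-2}\log(1/s),&\alpha=2,\\ s^{-\alpha}/(\alpha-2),&\alpha>2.\end{cases}
\]
Moreover, for $m\ge8$,
\[
\bP\Big(\sup_{m'\ge m}\|\wt K_{m'}-\KV\|_F>\veps\Big)\le\frac{64\,(24\alpha)^\alpha\kappa}{m^\alpha\eta^2}.
\]
{\rm(b)} Suppose that $\om(\theta)=0$ for some $\theta>0$. Then, almost surely, $\|\wh K_m-\KV\|_F\le\veps$ for all $m\ge10/(\theta\eta)$, and $\|\wt K_m-\KV\|_F\le\veps$ for all $m\ge4+24\,\theta^{-1}\log(8/\eta)$.
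\end{cor}

\begin{rem}
The corollary covers both ergodic settings of \cite{PS}. In \cite[Theorem 4.5]{PS}, each spectral measure $\mu_f$ contributing to $\nu$ satisfies $\mu_f(|t|\le\gamma)\le\kappa_0\,\mu_f(|t|\le\theta)\gamma^\alpha$ for $\gamma\le\theta$. This gives (a) with $\kappa=\om(1/2)\max\{\kappa_0,\theta^{-\alpha}\}$, and (b) if $\kappa_0=0$.

If one is an isolated simple eigenvalue, let $\tau$ be the norm of $(I-K)^{-1}$ on functions of mean zero. By \cite[Theorem 4.1 and Proposition A.1]{PS}, $\int|F_{u_\ell}|^2d\nu\le(1+4\tau)\om(1/2)/\ell$. For $\gamma\le1/2$ and $\ell=\lfloor1/(2\gamma)\rfloor$ we have $|F_{u_\ell}|\ge2/\pi$ on $\{|t|\le\gamma\}$. So (a) applies with $\alpha=1$ and $\kappa=\pi^2(1+4\tau)\om(1/2)$.
\end{rem}

\paragraph{Matching lower bounds.}
As in \cite{PS}, we prescribe the spectral mass only near the eigenvalue one. Fix any nondecreasing $\ob:(0,\frac1{100}]\to[0,\infty)$ and set $\ob=\infty$ on $(\frac1{100},\infty)$. Let $\mathcal S(\ob)$ be the class of invertible ergodic deterministic systems with one observable $\psi$, $|\psi|\le1$, whose profile satisfies $\om\le\ob$.

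\begin{thm}\label{t:lower}
Let $c=2\cdot10^4$ and $m\ge1$.

{\rm(a)} If $1/m\le\veps<1/c$, then some system in $\mathcal S(\ob)$ satisfies
\[
\bP\big(|\wh K_m-\KV|>\veps\big)\ge\min\{1/8,\ P_\ob(m,c\veps)\}.
\]

{\rm(b)} Let $\veps>0$, $0<\delta\le10^{-4}$ and $m<J_\ob(c\veps,\delta)/4000$. Then $\mathcal S(\ob)$ contains two systems with the same state space and observable such that every estimator $K^\circ=K^\circ(x_0,\dots,x_m)$, possibly randomized, satisfies $\bP(|K^\circ-\KV|>\veps)>\delta$ for one of them.
\end{thm}

Let $m^*(\veps,\delta)$ be the least $m$ for which some estimator has accuracy $\veps\le1$ with probability at least $1-\delta$ throughout $\mathcal S(\ob)$. Since $\eta\ge\veps/5$ on this class, the three theorems give, in the stated ranges and for every $\ob$,
\begin{gather*}
\min\{1/8,\,P_\ob(m,c\veps)\}\ \le\ \sup_{\mathcal S(\ob)}\bP\big(|\wh K_m-\KV|>\veps\big)\ \le\ P_\ob(m,\veps/50),\\
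\tfrac1{4000}\,J_\ob(c\veps,\delta)\ \le\ m^*(\veps,\delta)\ \le\ 5+12\,J_\ob(\veps/40,\delta).
\end{gather*}

\begin{rem}
Take $\ob(\gamma)=\kappa\gamma^\alpha$ near zero, fix $\delta$ and let $\veps\to0$. Then $m^*$ has order $\veps^{-2/\alpha}$. Ordinary EDMD needs this order for $\alpha<2$, but $\veps^{-1}\sqrt{\log(1/\veps)}$ for $\alpha=2$ and $\veps^{-1}$ for $\alpha>2$. Thus $\alpha<2$ is exactly the range in which uniform weights are optimal.
\end{rem}

\begin{rem}
Sharpness refers to the worst case for a given bound on the profile. Further structure can give more. For example, an isolated eigenvalue yields exponential tails for bounded functions \cite{HL}. We have not optimized the absolute constants, and Theorem~\ref{t:lower} does not address how $\eta$ depends on the conditioning of a large dictionary.
\end{rem}

\section{Conclusion}
The spectral profile determines both the worst-case error probability of EDMD and the optimal trajectory length, up to absolute constants. Polynomial rates of every order hold for ordinary EDMD without unitarity. From the exponent two onwards, uniform weights lose in their dependence on the accuracy, and one convex reweighting step removes this loss.

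\appendix
\section{Proofs of the main results}\label{a:main}
Multiplying $\Psi$ by a nonzero constant changes neither $\KV$, $\om$, $\eta$ nor the estimators. In the proofs of the upper bounds we therefore assume $\|G\|_F=1$. By Lemma~\ref{l:pert}, it then suffices to estimate $G$ to within $\eta$.

\subsection{Proof of Theorem \ref{t:plain} in Section \ref{s:rates}}
The next lemma discards high frequencies at a deterministic cost. It combines positivity with band-limited majorants, as in the proof of the Erd\H os--Tur\'an inequality in \cite{Va}.

\begin{lem}\label{l:split}
Let $w=u_{\ell_1}*\dots*u_{\ell_r}$, $\beta\in(0,\infty]$ and $\sigma=\prod_{i=1}^r(\ell_i\beta)^{-1}$. There is a stationary process $\xi_j\ge0$ with $\|(w\star Z)_j-G\|_F\le\sigma+\xi_j$ and
\[
(\bE\xi_0^2)^{1/2}\le\Big(\int_{|t|<\beta}|F_w|^2\,d\nu\Big)^{1/2}+2\sigma\,\nu(|t|<\beta)^{1/2}.
\]
\end{lem}
\begin{proof}
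If $\beta>1/2$, take $\xi_j=\|(w\star Z)_j-G\|_F$ and use \eqref{e:var}. Otherwise apply Lemma~\ref{l:selberg} to each $\ell_i$. Let $d$ and $q$ be the convolutions of the resulting sequences, and put $v=w-d$. Then $|d_k|\le q_k$, $\sum q_k=\sigma$ and $\sum v_k=1$. Both $F_q$ and $F_v$ vanish for $|t|\ge\beta$, and $|F_q|\le\sigma$, $|F_v|\le|F_w|+\sigma$.

Since $\langle Z_k,Z_l\rangle_F=(\Phi_k^\top\Phi_l)^2\ge0$, expanding the squared norms gives
\[
\|(d\star Z)_j\|_F\le\|(q\star Z)_j\|_F\le\sigma+\|(q\star(Z-G))_j\|_F .
\]
Also $(w\star Z)_j-G=(v\star(Z-G))_j+(d\star Z)_j$. The claim follows from \eqref{e:var} with $\xi_j=\|(v\star(Z-G))_j\|_F+\|(q\star(Z-G))_j\|_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plain}]
Apply Lemma~\ref{l:split} with $w=u_m$ and $\beta=2/(m\eta)$, so that $\sigma=\eta/2$. For $|t|<\beta$ put $x(t)=\max\{|t|,1/m\}\le\beta$. Both $|F_w(t)|$ and $\sigma$ are at most $1/(mx(t))$. By Markov's inequality,
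\[
\bP(\|\wh G_m-G\|_F>\eta)\le\bP(\xi_0>\eta/2)\le\frac{36}{m^2\eta^2}\int_{|t|<\beta}\frac{d\nu(t)}{x(t)^2}.
\]
For $x\le\beta$ we have $x^{-2}\le\frac83\int_x^{2\beta}\gamma^{-3}d\gamma$. By Fubini's theorem, the right-hand side is therefore at most
\[
\frac{96}{m^2\eta^2}\int_{1/m}^{4/(m\eta)}\frac{\om(\gamma)}{\gamma^3}\,d\gamma\le P_\om(m,\eta/10).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:opt} in Section \ref{s:rates}}
We first compare the learned weights with any other weights. Exploiting that two filters commute is a device from adaptive estimation \cite{JN,GL}.

\begin{lem}\label{l:compare}
For every realization and every $w\in\mathcal W_n$,
\[
\|\wt G_m-G\|_F^2\le\frac5n\sum_{j=0}^{n-1}\|(w\star Z)_j-G\|_F^2 .
\]
\end{lem}
\begin{proof}
The identity $\sum_j\wt w_j(w\star Z)_j=\sum_jw_j(\wt w\star Z)_j$ can be rearranged to
\[
M(\wt w)-M(w)=\sum_{j=0}^{n-1}\big(\wt w_j-\tfrac1n\big)\big[(w\star Z)_j-M(w)\big]-\sum_{j=0}^{n-1}\big(w_j-\tfrac1n\big)\big[(\wt w\star Z)_j-M(\wt w)\big].
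\]
On $\mathcal W_n$ we have $\sum_j(w_j-1/n)^2\le1/n$. The Cauchy--Schwarz inequality yields $\|M(\wt w)-M(w)\|_F\le D(w)+D(\wt w)\le2D(w)$. Hence
\[
\|\wt G_m-G\|_F^2\le\big(\|M(w)-G\|_F+2D(w)\big)^2\le5\big(\|M(w)-G\|_F^2+D(w)^2\big),
\]
and the last expression equals the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
We build comparison weights by convolving uniform ones, following Ingham \cite{In}. Let $s=\eta/8$, $J=J_\om(s,\delta)$ and $r=\lfloor\log_2s^{-2}\rfloor\ge6$. For $i\in[1:r]$ define
\[
\gamma_i=\inf\{\gamma>0:\om(\gamma)>2^i\delta s^2\}\in(0,\infty],\qquad\ell_i=1+\lfloor2/\gamma_i\rfloor,
\]
and let $w=u_{\ell_1}*\dots*u_{\ell_r}$. If $\gamma>\gamma_i$, then $\min\{\om(\gamma)/\delta,1\}\ge2^is^2$. Consequently,
\[
\sum_{i=1}^r\frac1{\gamma_i}=\int_0^\infty\#\{i:\gamma_i<\gamma\}\,\frac{d\gamma}{\gamma^2}\le\frac J{\log2},
\]
and $w$ has length $\ell=1+\sum_i(\ell_i-1)\le1+3J$.

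We have $\nu(|t|<\gamma_i)\le2^i\delta s^2$, and $|F_{u_{\ell_i}}(t)|\le1/4$ for $|t|\ge\gamma_i$. Summing over the sets $\{\gamma_{i-1}\le|t|<\gamma_i\}$, where $\gamma_0=0$, we get
\[
\int_{|t|<\gamma_r}|F_w|^2\,d\nu\le\sum_{i=1}^r16^{1-i}\,2^i\delta s^2\le\tfrac{16}7\delta s^2 .
\]
Apply Lemma~\ref{l:split} with $\beta=\gamma_r$. Then $\sigma\le2^{-r}\le2s^2\le s/4$ and
\[
(\bE\xi_0^2)^{1/2}\le\big(\sqrt{16/7}+2^{1-r/2}\big)\sqrt\delta\,s\le2\sqrt\delta\,s .
\]
The maximal ergodic inequality \cite{Kr} states that $\bP(\sup_k\frac1k\sum_{j=0}^{k-1}\xi_j^2>a)\le\bE\xi_0^2/a$. So with probability at least $1-\delta$ all these averages are at most $4s^2$. We work on this event.

Let $m\ge4+12J$. Then $n\ge2\ell$. The probability vector $w'=w*u_{n-\ell+1}\in\R^n$ has entries at most $2/n$, so $w'\in\mathcal W_n$. Further,
\[
\|(w'\star Z)_j-G\|_F\le\frac s4+(u_{n-\ell+1}\star\xi)_j,\qquad
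\frac1n\sum_{j=0}^{n-1}(u_{n-\ell+1}\star\xi)_j^2\le\frac1n\sum_{j=0}^{2n-1}\xi_j^2\le8s^2 .
\]
Lemma~\ref{l:compare} gives $\|\wt G_m-G\|_F\le\sqrt5\,(\frac14+\sqrt8)s<8s=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:power}]
In case (a), substitution gives
\[
P_\om(m,s)\le\frac{\kappa}{m^\alpha s^2}\int_1^{1/s}x^{\alpha-3}dx,\qquad J_\om(\eta/8,\delta)\le\alpha\Big(\frac{64\kappa}{\delta\eta^2}\Big)^{1/\alpha}.
\]
The first inequality proves the first claim. For the second, let $\delta$ be the asserted bound, which we may assume is less than one. Then $4+12J_\om(\eta/8,\delta)\le4+m/2\le m$.

In case (b), $P_\om(m,\eta/10)=0$ if $10/(m\eta)\le\theta$. Also $J_\om(\eta/8,\delta)\le2\theta^{-1}\log(8/\eta)$ for every $\delta$, so we may let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower} in Section \ref{s:rates}}
\paragraph{Systems with a prescribed profile.}
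Let $b$ be a real $L$-periodic sequence with mean $\bar b$. For $l\in\Z_L$ write $F_b(l/L)=\sum_{j=0}^{L-1}b_je(jl/L)$, and put
\[
V_b(\gamma)=L^{-2}\sum_{0<|l/L|\le\gamma}|F_b(l/L)|^2 .
\]
Suppose that $|b_j|\le1/2$ and $\bar b\ge0$. With $z_j=\frac12+b_j$, define a $5L$-periodic sequence by
\[
(y_{5j},\dots,y_{5j+4})=(\sqrt{z_j},\sqrt{z_j},0,1,0).
\]
On $\Z_{5L}\times\R$ consider the bijection $T(k,v)=(k+1,v+y_{k+1}-y_k)$ and the observable $\psi(k,v)=\min\{|v|,1\}$. The uniform law on the orbit $\{(k,y_k)\}$ is invariant and ergodic, and $\psi$ takes the values $y_k$ along this orbit.

On the $j$th block, the sequences $y_k^2$ and $y_ky_{k+1}$ read $(z_j,z_j,0,1,0)$ and $(z_j,0,0,0,0)$. Thus $C=\frac25(1+\bar b)$, $C_+=\frac15(\frac12+\bar b)$ and $\|G\|_F^2\ge\frac8{25}$. At a frequency $l/(5L)$ with $0<|l|\le L/20$, the normalized Fourier coefficients of these two sequences have moduli at most $2|F_b(l/L)|/(5L)$ and $|F_b(l/L)|/(5L)$. Up to a shift, each sequence occurs in two entries of $Z$. Hence
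\begin{equation}\label{e:embed}
\KV=\frac14+\frac{\bar b}{4(1+\bar b)},\qquad\om(\gamma)\le\tfrac54V_b(5\gamma)\quad\text{for }\gamma\le\tfrac1{100}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lower}\,{\rm(a)}]
We use a sequence $b$ of mean zero, so $\KV=1/4$. Note that $m>c$, and let $n=\lfloor m/5\rfloor-1\ge m/6$. The terms $h_k=y_ky_{k+1}-y_k^2/4$ have modulus at most one and sum to $b_j/2$ over the $j$th block. A window of length $m$ starting in block $j-1$ consists of the blocks $j,\dots,j+n-1$ and at most nine further terms. The mean of $h$ over the window is $\wh C(\wh K_m-\KV)$, where $\wh C\in[0,1]$ is the mean of $y^2$. Therefore
\begin{equation}\label{e:window}
m\,|\wh K_m-\KV|\ge\frac12\Big|\sum_{l=0}^{n-1}b_{j+l}\Big|-9 .
\end{equation}

Set
\[
\gamma_i=\frac{3^i}{20n},\qquad t_i=10\gamma_i,\qquad a_i=1600\,m\veps\gamma_i,\qquad i\in[0:r],
\]
where $r$ is maximal with $a_r\le1/4$. Then $\gamma_0\le1/m$, $r\ge0$ and $1/(c\veps m)\le\gamma_r\le1/6400$. Let $\Delta_0=\ob(\gamma_0)$, $\Delta_i=\ob(\gamma_i)-\ob(\gamma_{i-1})$ and $p_i=\Delta_i/(4a_i^2)$. Summation by parts gives
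\[
\sum_i\frac{\Delta_i}{\gamma_i^2}\ge\frac89\sum_i\frac{\ob(\gamma_i)}{\gamma_i^2}\ge\frac29\int_{\gamma_0/3}^{\gamma_r}\frac{\ob(\gamma)}{\gamma^3}\,d\gamma .
\]
Since $72\cdot1600^2\le c^2$, it follows that $\sum p_i\ge4P_\ob(m,c\veps)$. If $\sum p_i>1/2$, scale the $p_i$ down so that their sum is $1/2$. Discard indices with $p_i=0$. It remains to produce a failure probability of at least $\frac14\sum p_i$.

Choose continuous functions $\T\to[0,1]$, supported on non-overlapping arcs of lengths $2p_i$, such that the $i$th equals one on an arc $I_i$ of length $p_i$. Approximate them uniformly by real trigonometric polynomials $\chi_i$ with $\sum_i|\chi_i|\le2$ and $\int\chi_i^2\le3p_i$. For a large multiple $L$ of $2n$, put
\[
b_j=\sum_ia_i\,\chi_i(j/L)\cos(2\pi t_ij).
\]
This sequence is $L$-periodic and $|b_j|\le1/2$. For large $L$, its $i$th summand has mean square at most $3p_ia_i^2$ and frequencies in $\{t_i/2<|t|<3t_i/2\}$. These sets are disjoint and do not contain zero. So $\bar b=0$, and by \eqref{e:embed} the system lies in $\mathcal S(\ob)$:
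\[
\om(\gamma)\le\tfrac{15}4\sum_{\gamma_i<\gamma}p_ia_i^2\le\sum_{\gamma_i<\gamma}\Delta_i\le\ob(\gamma),\qquad\gamma\le\tfrac1{100}.
\]

As $2nt_i$ is odd,
\[
\Big|a_i\sum_{l=0}^{n-1}\cos(2\pi t_i(j+l))\Big|=\frac{a_i}{\sin\pi t_i}\,\big|\cos\big(2\pi t_i(j+\tfrac{n-1}2)\big)\big| .
\]
The square of the last cosine has mean $1/2$ over any $2n$ consecutive $j$. Its modulus is therefore at least $1/2$ for at least a third of them, and for these $j$ the displayed quantity is at least $a_i/(2\pi t_i)>25m\veps$. If the approximation is close enough and then $L$ is large enough, the sum on the left, including its factor $a_i$, differs from $\sum_{l=0}^{n-1}b_{j+l}$ by at most $1\le m\veps$ whenever $j/L\in I_i$. For large $L$ we thus have $|\sum_{l=0}^{n-1}b_{j+l}|\ge24m\veps$ for a fraction at least $\frac14\sum p_i$ of all $j$. For these $j$, \eqref{e:window} gives $|\wh K_m-\KV|\ge3\veps$.
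\end{proof}

For part (b) we need a sequence of mean zero that is constant and nonzero on a long interval and has a small profile. We obtain it by duality from a discrete, quantitative form of the classical fact that a nonzero bounded function of exponential type has a finite logarithmic integral \cite{Ko}.

\begin{lem}\label{l:plateau}
Let $n\ge1$ and $L\ge641n$ be integers. Let $\Omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Omega(0)=0$ and
\begin{equation}\label{e:large}
\int_0^{1/16}\log^+\!\big(10^{-5}\,\Omega(\gamma)\big)\frac{d\gamma}{\gamma^2}>80n .
\end{equation}
Then there is a real $L$-periodic sequence $f$ of mean zero with $f_j=1$ for $j\in[0:n-1]$ and $V_f(\gamma)\le n\,\Omega(\gamma)/L$ for all $\gamma$.
\end{lem}
\begin{proof}
Let $p$ minimize the positive semidefinite form
\[
Q(p)=\frac1L\sum_{l\in\Z_L}\Omega(|l/L|)\,|F_p(l/L)|^2
\]
among $p\in\R^n$ with $\sum p_k=1$, and let $\lambda=Q(p)$. We show below that $\lambda>1/n$. Granting this, define the real sequence
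\[
f_j=\frac1{\lambda L}\sum_{l\in\Z_L}\Omega(|l/L|)\,F_p(l/L)\,e(-jl/L).
\]
The Lagrange condition says that $f$ is constant on $[0:n-1]$. The constant is one because $\sum p_jf_j=Q(p)/\lambda=1$. Moreover $F_f(l/L)=\Omega(|l/L|)F_p(l/L)/\lambda$. Hence $f$ has mean zero and $V_f(\gamma)\le\Omega(\gamma)/(\lambda L)$, as required.

Suppose now that $\lambda\le1/n$. Divide $p$ by $\max|F_p|\ge1$. Then $Q(p)\le1/n$, and $|F_p|\le1=|F_p(t_0)|$ for some $t_0\in[0,1/2]$. Put $A(\gamma)=\log|F_p(t_0+2\gamma)|^{-2}\ge0$.

\emph{Step 1: an upper bound for $A$.} The polynomial $g(\zeta)=\sum p_ke(kt_0)\zeta^k$ satisfies $|g|\le1=|g(1)|$ on the closed unit disc. By Bernstein's inequality $|g'|\le n$ there, so $|g(x)|\ge1-n(1-x)$ for $x\in(0,1)$. Since $\log|g|$ is subharmonic, for $x$ close to one
\[
\int_{-1/2}^{1/2}\frac{1-x^2}{|e(s)-x|^2}\log\frac1{|g(e(s))|}\,ds\le-\log\big(1-n(1-x)\big).
\]
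Divide by $1-x$, let $x\to1$, and use Fatou's lemma and $|e(s)-1|\le2\pi|s|$. With $s=2\gamma$ we obtain
\begin{equation}\label{e:jensen}
\int_0^{1/8}A(\gamma)\frac{d\gamma}{\gamma^2}\le8\pi^2n<80n .
\end{equation}

\emph{Step 2: a lower bound for $A$.} Let $\gamma_*=1/(40n)$ and fix $\gamma\in[\gamma_*,1/8]$. The point $t=t_0+2\gamma\in\T$ satisfies $|t|\ge2\gamma$. Let $r=\lfloor320n\gamma\rfloor$, and let $q$ be the indicator of $[-320n:n-1]$ convolved $r$ times with $u_{\lceil1/\gamma\rceil}$. Then $q=1$ on $[0:n-1]$, $q$ is supported in an interval of $641n\le L$ integers, and $\sum q_k^2\le321n$. The first two properties imply
\[
F_p(t)=\frac1L\sum_{l\in\Z_L}F_p(l/L)\,F_q(t-l/L).
\]
By the Cauchy--Schwarz inequality, Parseval's identity and $Q(p)\le1/n$, the terms with $|l/L|\ge\gamma$ contribute at most $(321/\Omega(\gamma))^{1/2}$. There are at most $4\gamma L$ other terms. For each of them $|t-l/L|\ge\gamma$, so $|F_q(t-l/L)|\le2^{-r}/(2\gamma)$. Thus
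\[
|F_p(t)|\le(321/\Omega(\gamma))^{1/2}+2^{1-r},\qquad\text{hence}\qquad|F_p(t)|^{-2}\ge\min\{\Omega(\gamma)/1284,\ 4^{r-2}\}.
\]
Here $r-2\ge320n\gamma-3\ge160n\gamma$. With the nondecreasing function $B=\log^+(\Omega/1284)$, we conclude that
\[
A(\gamma)\ge\min\{B(\gamma),\,160n\gamma\},\qquad\gamma\in[\gamma_*,1/8].
\]

\emph{Step 3: contradiction.} If $B(\gamma)\ge160n\gamma$ for some $\gamma\in[\gamma_*,1/16]$, then $[\gamma,2\gamma]$ alone contributes at least $80n$ to \eqref{e:jensen}, which is impossible. Hence $B\le A$ on $[\gamma_*,1/16]$, and $B(\gamma_*)<4$. The latter gives $\Omega<1284\exp(4)<10^5$ on $[0,\gamma_*]$. So the integral in \eqref{e:large} is at most the one in \eqref{e:jensen}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}\,{\rm(b)}]
Let $a=11\veps$, $n=2m$ and $L=\lfloor m/(3\delta)\rfloor$. Then $L\ge m/(4\delta)\ge641n$. Put $\Omega(0)=0$ and
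\[
\Omega(\gamma)=\frac{\min\{\ob(\gamma/5)/\delta,\,1\}}{32a^2},\qquad\gamma>0.
\]
Since $\Omega$ is constant on $(1/20,\infty)$, the integral in \eqref{e:large} is at least a fifth of the same integral over $(0,\infty)$. As $10^5\cdot32a^2\le(c\veps)^2$, it is at least $J_\ob(c\veps,\delta)/25>80n$.

Take $f$ from Lemma~\ref{l:plateau} and set $b=a\,(u_m\star f)$. Then $\bar b=0$ and $b_j=a$ for $j\in[0:m]$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
b_j^2\le\frac{a^2}m\sum_{k=0}^{L-1}f_k^2=\frac{a^2L}m\,V_f(1/2)\le\frac1{16}.
\]
In particular $a\le1/4$. For $\gamma\le1/100$, the system built from $b$ satisfies
\[
\om(\gamma)\le\tfrac54a^2V_f(5\gamma)\le\tfrac54\cdot8\delta\,a^2\,\Omega(5\gamma)\le\ob(\gamma)
\]
by \eqref{e:embed}. The second system is built from the constant sequence $a$, with the same $L$. Its profile vanishes on $(0,1/100]$. Both systems lie in $\mathcal S(\ob)$, and by \eqref{e:embed} their values of $\KV$ differ by at least $a/5>2\veps$.

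The two orbits coincide at the indices $[0:5m-1]$. For each of the $4m$ initial indices in $[0:4m-1]$, the data $x_0,\dots,x_m$ are therefore the same in both systems, and no output is within $\veps$ of both targets. Each initial index has probability $1/(5L)$. The two failure probabilities thus sum to at least $4m/(5L)\ge12\delta/5>2\delta$.
\end{proof}

\section{Auxiliary results}
\begin{lem}\label{l:pert}
If $\|H-G\|_F\le\eta\|G\|_F$, then $H_{11}$ is invertible and $\|\mathcal K(H)-\KV\|_F\le\veps$.
\end{lem}
\begin{proof}
Let $\lambda=\|C^{-1}\|^{-1}$, $k=\sqrt{1+\|\KV\|^2}$ and $d=\eta\|G\|_F=\lambda\veps/(k+\veps)<\lambda$. Then $\|H_{11}^{-1}\|\le1/(\lambda-d)$, and
\[
\mathcal K(H)-\KV=H_{11}^{-1}\,\big(H_{11}-C,\ \ H_{12}-C_+\big)\begin{pmatrix}-\KV\\I\end{pmatrix}
\]
has Frobenius norm at most $dk/(\lambda-d)=\veps$.
\end{proof}

\begin{lem}\label{l:selberg}
For $\ell\ge1$ and $0<\beta\le1/2$ there are real $d,q\in\ell^1(\Z)$ with $|d_k|\le q_k$, $\sum d_k=0$ and $\sum q_k=1/(\ell\beta)$, such that $F_q(t)=0$ and $F_d(t)=F_{u_\ell}(t)$ for $|t|\ge\beta$.
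\end{lem}
\begin{proof}
We use Selberg's functions \cite{Va}. For a compact interval $I$ and $\beta>0$, there are continuous $S_\pm:\R\to\R$ with $S_\pm(x)=O(x^{-2})$ at infinity, $S_-\le\mathbf 1_I\le S_+$ and $\int S_\pm=|I|\pm1/\beta$, whose Fourier transforms $\int S_\pm(x)e(xt)\,dx$ vanish outside $(-\beta,\beta)$. Take $I=[-\frac12,\ell-\frac12]$ and restrict $S_\pm$ to $\Z$. By Poisson summation, $F_{S_\pm}$ agrees on $[-\frac12,\frac12]$ with the Fourier transform of $S_\pm$. So $q=(S_+-S_-)/(2\ell)$ and $d=u_\ell-(S_++S_-)/(2\ell)$ have the stated properties.
\end{proof}

\end{document}
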